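\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Problem}[Theorem]{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathrm Z}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\sX}{\mathsf X}
\newcommand{\sS}{\mathsf S}
\newcommand{\sI}{\mathsf I}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\BExt}{[\mathsf{BExt}]}
\newcommand{\BExtf}{[\mathsf{BExt}]_{\mathrm{fin}}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

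\begin{document}

\title{The inverse Schreier--Mac Lane problem\\ for finite groups and finite higher groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every finite categorical group is the categorical group of automorphisms of a finite group, which can be chosen either solvable or perfect. Thus the outer automorphism group, the centre and the obstruction class of a finite group can be prescribed arbitrarily. The solvable case extends to all dimensions: for $n\geq1$, every connected $(n+1)$-type with finite homotopy groups is the classifying space of the self-equivalences of a connected $n$-type with finite homotopy groups. Morphisms are realized as well: finite categorical groups, with isomorphism classes of monoidal functors, form a category of fractions of the category of finite perfect groups and characteristic epimorphisms.
\end{abstract}

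\section{Introduction}

With a group $K$ one associates the crossed extension
\[
\cA(K)\colon\qquad 0\longrightarrow \Z(K)\longrightarrow K\longrightarrow \Aut(K)\longrightarrow \Out(K)\longrightarrow 1
\]
and its class $\omega_K\in H^3(\Out(K),\Z(K))$. This class controls all extensions with kernel $K$. By the Schreier--Mac Lane Theorem \cite[Chapter IV]{ML}, an abstract kernel $\psi\colon C\to\Out(K)$ comes from an extension exactly when $\psi^*\omega_K=0$, and then the classes of such extensions form a torsor under $H^2(C,\Z(K))$.

Cigoli, Mantovani, Metere and Vitale \cite{CMMV} deduce this theorem, together with the classification of monoidal functors between categorical groups \cite{Sinh,CGCO}, from a single statement on fibrewise opfibrations. In their theory, extensions with kernel $K$ are weak morphisms with codomain $\cA(K)$, while the general obstruction problem allows any crossed extension as codomain. This raises an inverse problem. Which crossed extensions are equivalent to some $\cA(K)$, and which ones are obtained from finite groups $K$?

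Parts of this question have been studied separately. Eilenberg and Mac Lane \cite{EM47} showed that every class in $H^3(G,A)$ is the obstruction $\psi^*\omega_K$ of some abstract kernel with centre $A$. Their group $K$ is built from a free group, so it is infinite even when $G$ and $A$ are finite, and $\Out(K)$ is not controlled. For Lie algebras, the corresponding finiteness question was examined by Hochschild \cite{Hoch}. In another direction, Matumoto \cite{Mat} proved that every group is an outer automorphism group. The finite version of this statement was Problem 16.59 of the Kourovka Notebook. It was solved by Cornulier \cite{Cor}, and Sambale \cite{Sam} gave a purely group-theoretical proof. These results prescribe neither the centre nor $\omega_K$. Finally, Ellis \cite{Ellis} showed that a class with finite $G$ and $A$ is represented by some crossed module of finite groups.

The question makes sense in every dimension. The homotopy $2$-type represented by $\cA(K)$ is $B\aut(BK)$, where $\aut(X)$ is the monoid of self-equivalences of $X$. So we may ask (Problem \ref{prob}):
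\begin{itemize}
\item Given a connected $(n+1)$-type $Y$ with finite homotopy groups, is there a connected $n$-type $X$ with finite homotopy groups such that $B\aut(X)\simeq Y$?
\end{itemize}
If only $\pi_1Y$ is prescribed, this is a form of Kahn's realizability problem \cite{Kahn}, which Costoya and Viruel \cite{CV} solved for finite groups by means of rational spaces.

Our main result, Theorem \ref{thm:main}, says that the answer is positive for every $n\geq1$, and that $\pi_1X$ can be chosen solvable. We obtain $X$ as the fibre of a map $BP\to Y$, with $P$ a finite group having two properties. The first is that $X$ has no homology in low degrees at the primes occurring in the higher homotopy groups of $Y$. The second is that $P$ is the full automorphism group of the kernel of $P\to\pi_1Y$. The first property is modelled on the Kan--Thurston theorem \cite{KT}, and we exploit it in the spirit of Dror's work on acyclic spaces \cite{Dror}. To achieve it with finite groups we use a weight argument that goes back to Quillen \cite{Qui}. For the second property we encode a graph in a group, an idea of Heineken and Liebeck \cite{HL}, and we use a split extension by a torus, as in \cite{Cor,Sam}.

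The case $n=1$ solves the inverse problem for finite groups:
\begin{itemize}
\item every triple $(G,A,\omega)$, with $G$ a finite group, $A$ a finite $G$-module and $\omega\in H^3(G,A)$, is isomorphic to $(\Out(K),\Z(K),\omega_K)$ for a finite solvable group $K$ of derived length at most $6$ (Theorem \ref{thm:solv});
\item for any group $G$, the obstructions of abstract kernels on finite groups are exactly the classes inflated from finite quotients of $G$ (Theorem \ref{thm:kernels}).
\end{itemize}
If we use perfect groups in place of solvable ones, we can realize morphisms too:
\begin{itemize}
\item every triple as above is also realized by a finite perfect group (Theorem \ref{thm:perf});
\item the functor $\cA$ presents the category of finite categorical groups and classes of monoidal functors as a category of fractions of the category of finite perfect groups and characteristic epimorphisms (Theorem \ref{thm:frac});
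\item consequently, every obstruction problem between finite categorical groups is a problem about characteristic quotients of finite groups (Theorem \ref{thm:morph}).
\end{itemize}

\section{Preliminaries}

This section fixes the notation and lists the standard facts that we use.

A \emph{crossed extension} is an exact sequence of groups
\[
\sX\colon\qquad 0\longrightarrow A\longrightarrow G_2\stackrel{\partial}{\longrightarrow}G_1\longrightarrow G\longrightarrow 1
\]
in which $\partial$ is a crossed module. It determines a $G$-module structure on $A$ and a class $\omega\in H^3(G,A)$, and every class arises in this way. A morphism $f=(f_1,f_2)$ of crossed extensions is a \emph{weak equivalence} if it induces isomorphisms on $A$ and $G$. The category of fractions with respect to weak equivalences is the category $\BExt$ of crossed extensions and isomorphism classes of butterflies \cite[Proposition 6.4]{CMMV}. We write $Q$ for the localization functor.

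The category $\BExt$ is equivalent to the category of categorical groups and isomorphism classes of monoidal functors \cite[Section 7.1]{CMMV}. It is also equivalent to the homotopy category of pointed connected $2$-types \cite{MW,Noohi}. Two objects are isomorphic if and only if their triples $(G,A,\omega)$ are. We call an object, or the corresponding categorical group, \emph{finite} if $G$ and $A$ are finite, and we let $\BExtf$ be the full subcategory of finite objects.

We need only two facts about butterflies. They are read off from the constructions in \cite[Sections 6.2--6.4]{CMMV}; see also \cite{AMMV}.
\begin{itemize}
\item[(B1)] A butterfly from $\sX$ to $\sX'$ has a middle group $E$, which is an extension of $G_1$ by $G_2'$. It determines a span $\sX\stackrel{s}{\leftarrow}\sS\stackrel{t}{\rightarrow}\sX'$, where $\sS$ is given by a crossed module $G_2\times G_2'\to E$, and $s_2,t_2$ are the projections. The leg $s$ is a weak equivalence, and the class of the butterfly is $Q(t)Q(s)^{-1}$. Isomorphic butterflies have isomorphic spans.
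\item[(B2)] Let $\sX'\stackrel{s^0}{\leftarrow}\sI\stackrel{t^0}{\rightarrow}\sX'$ be the span of the identity butterfly; both legs are weak equivalences. For $f\colon\sX\to\sX'$, the morphism $Q(f)$ is the class of a butterfly whose middle group is the pullback along $f_1$ of the middle group of the identity butterfly. If $(s,t)$ is its span, the pullback projection gives a morphism $h\colon\sS\to\sI$ with $h_2=f_2\times1$, $s^0h=fs$ and $t^0h=t$.
\end{itemize}

Spaces have the homotopy type of CW complexes, and fibres and pullbacks of spaces are homotopy fibres and homotopy pullbacks. A \emph{$\pi$-finite $n$-type} is a pointed connected space whose homotopy groups are finite and vanish above degree $n$. We write $\aut_*(X)$ for the monoid of pointed self-equivalences. Every fibration with fibre $X$ is a pullback of the universal one \cite{Got,May},
\[
X\longrightarrow B\aut_*(X)\longrightarrow B\aut(X).
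\]
In particular, a fibration $X\to BP\to Y$ of connected spaces, with $P$ a discrete group, gives a homomorphism $P\to\pi_0\aut_*(X)$. For the induced action, $\pi_1X\to P$ is a crossed module with kernel $\pi_2Y$ and cokernel $\pi_1Y$. If $Y$ is a $2$-type, this crossed module represents $Y$.

\begin{Definition}
Let $e\geq2$ and $d\geq1$. A space $X$ is \emph{$(e,d)$-acyclic} if it is connected and $H_i(X;\bF_p)=0$ for all primes $p\mid e$ and all $0<i\leq d$.
\end{Definition}

In this case $\widetilde H^i(X;A)=0$ for $i\leq d$ and every finite abelian group $A$ killed by $e$. By the Serre spectral sequence, the total space of a fibration with $(e,d)$-acyclic base and fibre is $(e,d)$-acyclic.

\begin{Definition}[\cite{EM54}]
Let $R$ be an abelian group, $T$ an $\bF_p$-vector space, and $I$ the augmentation ideal of $\bF_p[R]$. A map $\varphi\colon R\to T$ has \emph{degree $\leq d$} if its linear extension kills $I^{d+1}$. Equivalently,
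\[
\sum_{J\subseteq\{0,\dots,d\}}(-1)^{|J|}\,\varphi\Big(\sum_{j\in J}x_j\Big)=0\qquad\text{for all }x_0,\dots,x_d\in R.
\]
A functor $F$ from finite $\bZ/e$-modules to $\bF_p$-vector spaces has \emph{degree $\leq d$} if all the maps $\Hom(C,C')\to\Hom(FC,FC')$ do. It is \emph{reduced} if $F(0)=0$.
\end{Definition}

The bound on the degree is preserved by precomposition with homomorphisms and translations, and by postcomposition with linear maps.

\begin{Lemma}\label{lem:EM}
For $m\geq1$ and $0<b\leq d$, the functor $C\mapsto H_b(K(C,m);\bF_p)$ is reduced and has degree $\leq d$.
\end{Lemma}

\begin{proof}
It is clearly reduced. Given $f_0,\dots,f_d\colon C\to C'$, the map $\sum_{j\in J}f_j$ is the composite of the diagonal $C\to C^{d+1}$, the idempotent $\pi_J$ which keeps the coordinates in $J$, and $(f_0,\dots,f_d)\colon C^{d+1}\to C'$. By the K\"unneth formula, $H_b(K(C^{d+1},m);\bF_p)$ is a sum of tensor products $H_{b_0}\otimes\dots\otimes H_{b_d}$ with $\sum b_j=b$. In each of them some $b_j$ is zero, and then $\pi_J$ and $\pi_{J\cup\{j\}}$ agree on it. Hence the alternating sum vanishes.
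\end{proof}

\section{The realization problem and the realization theorem}

We first reduce the problem to two conditions on a finite group mapping to $Y$. We then show how to satisfy each of them.

\subsection{The realization problem and a criterion}

If $X$ is a $\pi$-finite $n$-type, obstruction theory shows that $B\aut(X)$ is a $\pi$-finite $(n+1)$-type. We are concerned with the converse.

\begin{Problem}\label{prob}
Let $n\geq1$ and let $Y$ be a $\pi$-finite $(n+1)$-type. The \emph{realization problem} for $Y$ asks for a $\pi$-finite $n$-type $X$ with $B\aut(X)\simeq Y$.
\end{Problem}

\begin{Proposition}\label{prop:crit}
Let $Y$ be a $\pi$-finite $(n+1)$-type, and suppose that $e\geq2$ kills $\pi_jY$ for all $j\geq2$. Let $X\to BP\to Y$ be a fibration with $P$ a finite group, and let $N$ be the kernel of $P\to\pi_1Y$. Suppose that
\begin{itemize}
\item[\emph{(i)}] $X$ is $(e,n+1)$-acyclic;
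\item[\emph{(ii)}] conjugation $P\to\Aut(N)$ is an isomorphism.
\end{itemize}
Then $X$ is a $\pi$-finite $n$-type, $P\to\pi_0\aut_*(X)$ is an isomorphism, and the classifying map $Y\to B\aut(X)$ is an equivalence.
\end{Proposition}

\begin{proof}
Put $K=\pi_1X$. The homotopy sequence gives $\pi_jX\cong\pi_{j+1}Y$ for $j\geq2$, and a surjection $\rho\colon K\to N$ with central kernel $\pi_2Y$. This proves the first assertion.

Taking fibres over $B\pi_1Y$, we get a fibration $X\to BN\to\widetilde Y$, where $\widetilde Y$ is the universal cover. By (i), the pointed mapping spaces $\Map_*(X,K(\pi_jY,j))$ are weakly contractible for $2\leq j\leq n+1$. By induction on the Postnikov tower, so is $\Map_*(X,\widetilde Y)$. Therefore the map
\begin{equation}\label{eq:maps}
\Map_*(X,X)\longrightarrow\Map_*(X,BN)\simeq\Hom(K,N),\qquad g\longmapsto\rho\circ g_*,
\end{equation}
is a weak equivalence onto a discrete set. In particular, the components of $\aut_*(X)$ are weakly contractible.

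By (ii), $N$ has trivial centre, so $\ker\rho=\Z(K)$. Hence each $g\in\aut_*(X)$ induces an automorphism $\bar g$ of $N$, with $\bar g\rho=\rho g_*$. By \eqref{eq:maps}, the homomorphism $g\mapsto\bar g$ is injective on $\pi_0$. Since $\rho$ is $P$-equivariant, the composite
\[
P\longrightarrow\pi_0\aut_*(X)\longrightarrow\Aut(N)
\]
is conjugation, which is bijective. So both arrows are bijective, and $BP\to B\aut_*(X)$ is an equivalence. This map covers $Y\to B\aut(X)$ and is an equivalence on the connected fibres $X$. The last assertion follows by comparing the two homotopy sequences.
\end{proof}

\subsection{Lowering a homotopy group}

The next construction moves a homotopy group down by one degree. It depends on an auxiliary module, which we shall choose in two different ways. Tensor products are taken over $\bZ/e$ unless otherwise stated.

\begin{Lemma}\label{lem:lower}
Let $\Lambda$ be a finite group and $V$ a finite $\bZ/e[\Lambda]$-module. Suppose that $V$ has a $\Lambda$-fixed vector $v$ which generates a $\bZ/e$-linear direct summand isomorphic to $\bZ/e$. Let $m\geq2$, and let $Y$ be a $\pi$-finite $m$-type whose homotopy is concentrated in degrees $1$ and $m$, with $e\,\pi_mY=0$. Then there are a finite $\bZ/e$-module $C$ and a map $Y'\to Y$ such that:
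\begin{itemize}
\item[\emph{(i)}] $Y'$ is a $\pi$-finite $(m-1)$-type whose homotopy is concentrated in degrees $1$ and $m-1$, and $e\,\pi_{m-1}Y'=0$ if $m>2$;
\item[\emph{(ii)}] the fibre $Z$ of $Y'\to Y$ sits in a fibration $K(V\otimes C,m-1)\to Z\to B\Lambda$, whose monodromy is given by the action of $\Lambda$ on $V$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $P=\pi_1Y$ and $A=\pi_mY$, and let $\kappa\in H^{m+1}(P,A)$ be the Postnikov invariant. Let $C=\Map(P,A)$ be the coinduced module. The group $\Gamma=P\times\Lambda$ acts on $D=V\otimes C$, and it acts on $A$ through $P$. Compose the standard embedding $A\to C$ with $c\mapsto v\otimes c$ to get an injective $\Gamma$-linear map $\iota\colon A\to D$.

The space $Y\times B\Lambda$ fibres over $B\Gamma$ with fibre $K(A,m)$, and its Postnikov invariant $\kappa'$ is the inflation of $\kappa$. Since $H^{m+1}(P,C)=0$, we have $\iota_*\kappa'=0$. The Serre spectral sequence gives an exact sequence
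\[
H^m(Y\times B\Lambda;D)\longrightarrow\Hom_\Gamma(A,D)\longrightarrow H^{m+1}(\Gamma,D),
\]
in which the second map sends $\iota$ to $\pm\iota_*\kappa'$. So there is a class $\theta\in H^m(Y\times B\Lambda;D)$ which restricts to $\iota$ on $K(A,m)$.

Let $Y'\to Y\times B\Lambda$ be the fibration with fibre $K(D,m-1)$, monodromy $D$ and characteristic class $\theta$. That is, view $\theta$ as a map over $B\Gamma$ into the Borel construction $K(D,m)_{h\Gamma}$, and pull back the zero section. The connecting map $\pi_m(Y\times B\Lambda)=A\to D$ is $\pm\iota$, which is injective. Hence $\pi_jY'=0$ for $j\geq m$. If $m>2$, the remaining homotopy groups are $\pi_{m-1}Y'=D/A$ and $\pi_1Y'=\Gamma$. If $m=2$, then $\pi_1Y'$ is an extension of $\Gamma$ by $D/A$. This proves (i). The fibre of the composite $Y'\to Y\times B\Lambda\to Y$ is the restriction of $Y'$ to $B\Lambda$, which proves (ii).
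\end{proof}

\subsection{How to get acyclic fibres}

We now choose $\Lambda$ and $V$ so that the fibre $Z$ in Lemma \ref{lem:lower} is $(e,d)$-acyclic. We start with a variant of Quillen's weight argument \cite{Qui}.

\begin{Lemma}\label{lem:weights}
Let $p$ and $\ell$ be primes, and let $\mu_p$ be the subgroup of order $\nu=(p^\ell-1)/(p-1)$ of $\bF_{p^\ell}^\times$.
\begin{itemize}
\item[\emph{(i)}] Every prime divisor of $\nu$ is at least $\ell$.
\item[\emph{(ii)}] For $0<j<\ell$, the $j$-th tensor power of $\bF_{p^\ell}$ over $\bF_p$, with the diagonal action of $\mu_p$, has no trivial composition factor.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $r$ be a prime divisor of $\nu$. The order of $p$ modulo $r$ is $\ell$ or $1$. In the first case $\ell$ divides $r-1$. In the second case $\nu\equiv\ell\pmod r$, so $r=\ell$.

(ii) The eigenvalues of a generator $\zeta$ of $\mu_p$ are the powers $\zeta^w$, where $w$ is a sum of $j$ powers of $p$. Suppose that $\nu\mid w$. As $p^\ell\equiv1\pmod\nu$, we may read the exponents modulo $\ell$. Whenever $p^i$ occurs $p$ times, replace these terms by the single term $p^{i+1}$. This process ends with a multiple $\sum_{i<\ell}c_ip^i$ of $\nu$ such that $0\leq c_i<p$ and $0<\sum c_i\leq j$. Such a multiple is $c\nu$ with $0<c<p$, and all its digits equal $c$. So $j\geq c\ell\geq\ell$, a contradiction.
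\end{proof}

Fix $e\geq2$, $d\geq1$ and a prime $\ell>\max(e,d)$. For each prime power $p^a$ exactly dividing $e$, let $R_p=(\bZ/p^a)[x]/(g)$, where $g$ is monic of degree $\ell$ and irreducible modulo $p$. The kernel of $R_p^\times\to\bF_{p^\ell}^\times$ is a $p$-group, so $\mu_p$ lifts uniquely to a subgroup of $R_p^\times$. Put
\[
R=\prod_{p\mid e}R_p,\qquad\mu=\prod_{p\mid e}\mu_p\subseteq R^\times,\qquad U=R^2,\qquad L=\left\{\sm1a0\lambda\ :\ a\in R,\ \lambda\in\mu\right\}.
\]
The ring $R$ is free over $\bZ/e$, with a basis containing $1$. The order of $\mu$ is prime to $e$ by Lemma \ref{lem:weights}. The metabelian group $L\cong R\rtimes\mu$ acts on the module $U$ of column vectors, and it fixes the first basis vector.

\begin{Lemma}\label{lem:average}
Let $p\mid e$, and let $\varphi$ be a map of degree $\leq d$ from $R$ to an $\bF_p$-vector space. Then $|\mu|^{-1}\sum_{\lambda\in\mu}\varphi(\lambda)=\varphi(0)$.
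\end{Lemma}

\begin{proof}
The group $\mu$ acts on the group algebra $\bF_p[R]$ of the additive group of $R$. Each $I^j/I^{j+1}$ is a quotient of the $j$-th tensor power of $I/I^2\cong R/pR=\bF_{p^\ell}$. By Lemma \ref{lem:weights}, $I/I^{d+1}$ has no non-zero $\mu$-invariants. So the invariant element $|\mu|^{-1}\sum_\lambda([\lambda]-[0])$ of $I$ lies in $I^{d+1}$, and it is killed by $\varphi$.
\end{proof}

\begin{Lemma}\label{lem:vanish}
Let $p\mid e$, let $F$ be a reduced functor of degree $\leq d$ from finite $\bZ/e$-modules to $\bF_p$-vector spaces, and let $C$ be a finite $\bZ/e$-module. Then
\begin{itemize}
\item[\emph{(i)}] $H_0(\mu,F(R))=0$;
\item[\emph{(ii)}] $H_0(L,F(U\otimes C))=0$;
\item[\emph{(iii)}] $H_i(L^t,F(U^{\otimes t}\otimes C))=0$ for $i<t$, where each factor of $L^t$ acts on its own tensor factor.
\end{itemize}
\end{Lemma}

\begin{proof}
In (i) and (ii), let $\varepsilon$ be the projection onto the coinvariants. We must show that $\varepsilon=0$.

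(i) For $z\in R$ put $\varphi(z)=\varepsilon\circ F(z\cdot1_R)$. This map has degree $\leq d$, it equals $\varepsilon$ on $\mu$, and it vanishes at $0$. Apply Lemma \ref{lem:average}.

(ii) For a $2\times2$ matrix $h$ over $R$, put $\varphi(h)=\varepsilon\circ F(h\otimes1_C)$. Then $\varphi(gh)=\varphi(h)$ for $g\in L$. Lemma \ref{lem:average}, applied to $z\mapsto\varphi(\sm100zh)$, gives $\varphi(h)=\varphi(\sm1000h)$. Thus $\varphi(h)$ depends only on the first row of $h$. It follows that
\[
\varepsilon=\varphi\sm1001=\varphi\sm1010=\varphi\sm0010=\varphi\sm0000=0,
\]
where the third equality comes from left multiplication by $\sm1{-1}01\in L$.

(iii) We argue by induction on $t$, for all $C$ at once. For $t=0$ there is nothing to prove. For $t>0$, consider the functors
\[
F_b(C')=H_b(L^{t-1},F(U^{\otimes(t-1)}\otimes C')).
\]
They are reduced and of degree $\leq d$, because group homology is additive in the coefficients. By induction they vanish for $b<t-1$. The Lyndon--Hochschild--Serre spectral sequence has $E^2_{a,b}=H_a(L,F_b(U\otimes C))$. In total degree less than $t$, the only term left is $H_0(L,F_{t-1}(U\otimes C))$, and it vanishes by (ii).
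\end{proof}

With these lemmas we can satisfy the first condition of Proposition \ref{prop:crit}.

\begin{Proposition}\label{prop:acyclic}
Let $Y$ be a $\pi$-finite $(n+1)$-type, suppose that $e\geq2$ kills $\pi_jY$ for all $j\geq2$, and let $d\geq1$. There are a finite group $P$ and a map $BP\to Y$ whose fibre is $(e,d)$-acyclic and has a solvable fundamental group of derived length at most $n(n+2)$.
\end{Proposition}

\begin{proof}
Call a map \emph{good, of length $\leq r$}, if its fibre is $(e,d)$-acyclic and has a solvable fundamental group of derived length at most $r$. This property is stable under pullback. The fibre of a composite is the total space of a fibration formed by the two fibres. Hence a composite of good maps is good, and the bounds on the lengths add.

Take $\Lambda=L^{d+1}$ and $V=U^{\otimes(d+1)}$ in Lemma \ref{lem:lower}, with $v$ the tensor power of the first basis vector of $U$. We claim that the resulting map $Y'\to Y$ is good. For $p\mid e$, the Serre spectral sequence of its fibre $Z$ has
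\[
E^2_{a,b}=H_a\big(\Lambda,H_b(K(V\otimes C,m-1);\bF_p)\big).
\]
These groups vanish for $0<b\leq d$ and $a\leq d$, by Lemmas \ref{lem:EM} and \ref{lem:vanish}(iii). Moreover, for $0<a\leq d$ we have
\[
H_a(L,\bF_p)=H_0\big(\mu,H_a(K(R,1);\bF_p)\big)=0,
\]
by Lemmas \ref{lem:EM} and \ref{lem:vanish}(i). By the K\"unneth formula, $E^2_{a,0}=0$ for $0<a\leq d$. So $Z$ is $(e,d)$-acyclic. Its fundamental group is $\Lambda$ if $m>2$, and an extension of $\Lambda$ by $V\otimes C$ if $m=2$. The map is therefore good, of length $\leq2$ or $\leq3$ respectively.

Now let $Y_j$ be the $j$-th Postnikov section of $Y$. We construct good maps $BP_j\to Y_j$, with $P_j$ finite, starting with the identity of $Y_1=B\pi_1Y$. Given $BP_{j-1}\to Y_{j-1}$, its pullback $E\to Y_j$ is good. The homotopy of $E$ is concentrated in degrees $1$ and $j$, where it is $P_{j-1}$ and $\pi_jY$. Applying the claim $j-1$ times gives a good map $BP_j\to E$ of length $\leq2j-1$. For $j=n+1$ we reach $Y$, with total length at most $\sum_{j=2}^{n+1}(2j-1)=n(n+2)$.
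\end{proof}

\subsection{How to get rigid kernels}

To satisfy the second condition we enlarge $P$ by a group whose outer automorphism group is $P$. The groups of \cite{Cor,Sam} have non-trivial abelian quotients of even order, so they are neither acyclic nor perfect. We therefore give a different construction.

\begin{Proposition}\label{prop:rigid}
Let $P$ be a finite group. There is a finite group $W$, with an action of $P$, such that conjugation
\[
W\rtimes P\longrightarrow\Aut(W\rtimes N)
\]
is an isomorphism for every normal subgroup $N$ of $P$. One can take $W$ of arbitrarily large order, and with either one of the following properties:
\begin{itemize}
\item[\emph{(a)}] $W$ is solvable of derived length at most $3$, and $BW$ is $(e,d)$-acyclic, for given $e$ and $d$;
\item[\emph{(b)}] $W$ is perfect.
\end{itemize}
\end{Proposition}

\begin{proof}
Choose a prime $\ell>\max(|P|,4)$, and in case (a) assume also $\ell>\max(e,2d)$. Regard $k=\bF_{2^\ell}$ as a vector space over $\bF_2$. Define $H\subseteq\GL(k)$ by
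\[
H=k^\times\rtimes\mathrm{Gal}(k/\bF_2)\quad\text{in case (a)},\qquad H=\GL(k)\quad\text{in case (b)}.
\]
In both cases $H$ has the following properties.
\begin{itemize}
\item[1.] $H$ spans $\End(k)$, and it is its own normalizer in $\GL(k)$.
\item[2.] $H^0(H,k)=H^1(H,k)=0$.
\item[3.] $H$ has no non-trivial normal $2$-subgroup, and it is generated by its elements of order prime to $|P|$.
\end{itemize}
Indeed, in case (a) the span is $\End(k)$ by the linear independence of field automorphisms. An element normalizing $H$ normalizes $[H,H]=k^\times$, so it is semilinear and lies in $H$. All prime divisors of $|H|$ are at least $\ell$ by Lemma \ref{lem:weights}(i), and this gives 2 and 3. In case (b), property 1 follows from the inclusion of the group of case (a). Property 2 is the known vanishing of $H^1(\GL_\ell(\bF_2),\bF_2^\ell)$ for $\ell\geq4$ \cite{Bell}. Property 3 holds because $H$ is a non-abelian simple group containing $k^\times$.

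By Frucht's theorem \cite{Fru}, $P$ is the automorphism group of a finite simple graph with non-empty vertex set $\Omega$. For $v\in\Omega$, take a copy $H_v$ of $H$ acting on a copy $k_v$ of $k$. With tensor products over $\bF_2$, put
\[
D=\prod_{v\in\Omega}H_v,\qquad M_0=\bigoplus_{v\in\Omega}k_v,\qquad M=M_0\oplus\bigoplus_{\text{edges }\{u,v\}}k_u\otimes k_v,\qquad W=M\rtimes D.
\]
The group $P$ acts on $W$ by permuting the indices, and $D\rtimes P$ acts faithfully on $M_0$. By 1, each displayed summand of $M$ is an irreducible $D$-module with endomorphism ring $\bF_2$. The summands are distinguished by the factors $H_v$ which act non-trivially on them. So they are the only irreducible submodules, and the identity is the only $D$-linear automorphism of $M$. Also $M^D=0$ and $[D,M]=M$. Each summand is a sum of copies of $k_v$ as a module over some normal subgroup $H_v$. By 2 and the inflation--restriction sequence, $H^1(D,M)=0$.

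\emph{The map $W\rtimes P\to\Aut(W)$ is injective.} An element centralizing $M$ lies in $M$. If it also centralizes $D$, it is trivial.

\emph{The map $W\rtimes P\to\Aut(W)$ is surjective.} Let $\alpha\in\Aut(W)$. By 3, $M$ is the largest normal $2$-subgroup of $W$, so $\alpha(M)=M$. Since $H^1(D,M)=0$, we may compose $\alpha$ with an inner automorphism and assume that $\alpha(D)=D$. Then $\alpha$ permutes the irreducible submodules of $M$. Their dimensions are $\ell$ and $\ell^2$, so $\alpha$ permutes the $k_v$, according to a permutation $\sigma$ of $\Omega$.

On $M_0$, the map $\sigma^{-1}\alpha$ preserves every $k_v$ and normalizes $D$. By 1, it is an element of $D$. After composing with another inner automorphism, $\alpha$ agrees with $\sigma$ on $M_0$, and hence on $D$. For an edge $\{u,v\}$, the submodule $\alpha(k_u\otimes k_v)$ is then an edge summand on which $H_{\sigma u}$ and $H_{\sigma v}$ act non-trivially. Thus $\{\sigma u,\sigma v\}$ is an edge, and $\sigma\in P$. Finally, $\sigma^{-1}\alpha$ is the identity on $D$. So it is $D$-linear on $M$, and therefore it is the identity.

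\emph{The general case.} The elements of $W\rtimes N$ of order prime to $|P|$ lie in $W$. By 3, they generate a normal subgroup containing $D$, and hence $[D,M]=M$. So $W$ is characteristic in $W\rtimes N$. If an automorphism $\alpha$ of $W\rtimes N$ is the identity on $W$, then every $x^{-1}\alpha(x)$ centralizes $W$, and so is trivial. Hence the second arrow in
\[
W\rtimes P\longrightarrow\Aut(W\rtimes N)\longrightarrow\Aut(W)
\]
is injective. The composite is bijective, and therefore so is the first arrow.

\emph{Properties \emph{(a)} and \emph{(b)}.} In case (b), $D$ is perfect and $[D,M]=M$, so $W$ is perfect. In case (a), $D$ is metabelian, so $W$ has derived length at most $3$. The odd primes dividing $e$ do not divide $|W|$. At the prime $2$, since $|D|$ is odd, $H_i(W,\bF_2)=H_0(D,H_i(M,\bF_2))$. The group $H_i(M,\bF_2)$ is dual to the $i$-th symmetric power of the dual of $M$, so it embeds in $M^{\otimes i}$. Under the diagonal subgroup $k^\times\subseteq D$, the latter is a sum of tensor powers $k^{\otimes j}$ with $i\leq j\leq2i$. For $0<i\leq d$ we have $0<j<\ell$, so the coinvariants vanish by Lemma \ref{lem:weights}(ii). In both cases $|W|$ grows with $\ell$.
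\end{proof}

\subsection{The realization theorem}

Putting the two constructions together, we solve Problem \ref{prob}.

\begin{Theorem}\label{thm:main}
Let $n\geq1$ and let $Y$ be a $\pi$-finite $(n+1)$-type. Then there is a $\pi$-finite $n$-type $X$ with
\[
B\aut(X)\simeq Y.
\]
There are infinitely many such homotopy types $X$ for which $\pi_1X$ is solvable of derived length at most $n(n+2)+3$.
\end{Theorem}

\begin{proof}
Choose $e\geq2$ which kills $\pi_jY$ for all $j\geq2$, and put $d=n+1$. Take $BP\to Y$ as in Proposition \ref{prop:acyclic}. Let $X_0$ be its fibre and $N$ the kernel of $P\to\pi_1Y$. Take $W$ as in Proposition \ref{prop:rigid}(a), and let $X$ be the fibre of the composite
\begin{equation}\label{eq:final}
B(W\rtimes P)\longrightarrow BP\longrightarrow Y.
\end{equation}
There is a fibration $BW\to X\to X_0$. So $X$ is $(e,n+1)$-acyclic, and $\pi_1X$ is solvable with the stated bound. The kernel of $W\rtimes P\to\pi_1Y$ is $W\rtimes N$, whose automorphism group is $W\rtimes P$. Hence Proposition \ref{prop:crit} applies to \eqref{eq:final}. The order of $\pi_1X$ is at least $|W|$, which can be arbitrarily large.
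\end{proof}

\begin{Remark}
The dimensions cannot be improved. If $\pi_{n+1}Y\neq0$, then $X$ cannot be an $(n-1)$-type. For $n=0$ the statement is false even for disconnected $X$, since the automorphism group of a finite set is a symmetric group.
\end{Remark}

\section{Applications - Part I}

We now spell out Theorem \ref{thm:main} in dimensions $1$ and $2$.

\subsection{Group extensions with finite kernel}

\begin{Theorem}\label{thm:solv}
Let $G$ be a finite group, $A$ a finite $G$-module, and $\omega\in H^3(G,A)$. There are infinitely many finite solvable groups $K$, of derived length at most $6$, such that
\[
(\Out(K),\Z(K),\omega_K)\cong(G,A,\omega).
\]
Equivalently, every finite categorical group is equivalent to the one defined by the crossed module $K\to\Aut(K)$, for such a group $K$.
\end{Theorem}

\begin{proof}
Let $Y$ be the $2$-type with invariants $(G,A,\omega)$. In the proof of Theorem \ref{thm:main} we have $X=BK$, and the crossed module $K\to W\rtimes P$ of the fibration \eqref{eq:final} represents $Y$. By Proposition \ref{prop:crit}, its action $W\rtimes P\to\pi_0\aut_*(BK)=\Aut(K)$ is an isomorphism. So this crossed module is isomorphic to $K\to\Aut(K)$.
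\end{proof}

Solvable cannot be replaced by nilpotent, since a non-trivial nilpotent group has non-trivial centre. Theorem \ref{thm:solv} also determines which of the obstructions realized by Eilenberg and Mac Lane come from finite kernels.

\begin{Theorem}\label{thm:kernels}
Let $C$ be any group, $A$ a finite $C$-module, and $\omega\in H^3(C,A)$. The following are equivalent:
\begin{itemize}
\item[\emph{(i)}] $\omega$ is the obstruction of an abstract kernel $C\to\Out(K)$, where $K$ is a finite group whose centre is the module $A$;
\item[\emph{(ii)}] $\omega$ is inflated from a finite quotient of $C$ through which the action on $A$ factors.
\end{itemize}
\end{Theorem}

\begin{proof}
The obstruction of $\psi$ is $\psi^*\omega_K$, which is inflated from the image of $\psi$. So (i) implies (ii). For the converse, apply Theorem \ref{thm:solv} to the finite quotient.
\end{proof}

\subsection{Extensions with a categorical group as kernel}

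Extensions of a group $C$ by a categorical group $\mathbb G$, in the sense of Breen \cite{Breen}, correspond to fibrations over $BC$ with fibre the $2$-type $B\mathbb G$. They are classified by maps into the $3$-type $B\aut(B\mathbb G)$, and the two Postnikov invariants of this space give the successive obstructions, in degrees $3$ and $4$. By Theorem \ref{thm:main} with $n=2$, every $\pi$-finite $3$-type occurs for some finite $\mathbb G$. Thus the three homotopy groups, the two module structures and the two universal obstruction classes can all be prescribed at once.

\section{Localization of the category of finite perfect groups}

A surjective homomorphism $q\colon K\to K'$ is a \emph{characteristic epimorphism} if its kernel is a characteristic subgroup. It then induces a homomorphism $\Aut(K)\to\Aut(K')$, and a morphism of crossed extensions $\cA(q)\colon\cA(K)\to\cA(K')$. Let $\Perf$ be the category of finite perfect groups and characteristic epimorphisms. Let $\Sigma$ be the class of its morphisms which induce isomorphisms both on centres and on outer automorphism groups. In this section we identify $\Perf[\Sigma^{-1}]$.

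\subsection{Perfect crossed extensions}

\begin{Definition}
A crossed extension is \emph{perfect} if $G_1$ and $G_2$ are finite and $G_2$ is perfect. A morphism $f$ is \emph{onto} if $f_2$ is surjective. It is a \emph{cover} if $f_1$ and $f_2$ are surjective, $\partial$ restricts to an isomorphism $\ker f_2\to\ker f_1$, and this group is finite and perfect.
\end{Definition}

Covers are weak equivalences, by the snake lemma. They are stable under composition and under pullback, pullbacks of crossed modules being computed componentwise. If the codomain of a cover is perfect, so is its domain.

If $(f_1,q)\colon\cA(K)\to\cA(K')$ is onto, then $q\alpha=f_1(\alpha)q$ for all $\alpha\in\Aut(K)$. So $q$ is a characteristic epimorphism and $(f_1,q)=\cA(q)$. For finite perfect groups we may therefore identify the onto morphisms $\cA(K)\to\cA(K')$ with the morphisms of $\Perf$. The weak equivalences among them form the class $\Sigma$.

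\begin{Proposition}\label{prop:cover}
For every perfect crossed extension $\sX$ there are a finite perfect group $K$ and a cover $\cA(K)\to\sX$.
\end{Proposition}

\begin{proof}
Take $W$ as in Proposition \ref{prop:rigid}(b), with $P=G_1$ and $N=\partial(G_2)$. Pull back $\partial$ along $W\rtimes P\to P$. We get a crossed module
\[
K=W\rtimes G_2\longrightarrow W\rtimes P,
\]
together with a cover from it to $\sX$, with kernel $W$. The group $K$ is perfect. The image of this crossed module is $W\rtimes N$, which has trivial centre, and its kernel is central. So the kernel is $\Z(K)$, and we have homomorphisms
\[
W\rtimes P\longrightarrow\Aut(K)\longrightarrow\Aut(W\rtimes N),
\]
whose composite is bijective. If $\alpha$ lies in the kernel of the second one, then $x\mapsto x^{-1}\alpha(x)$ is a homomorphism $K\to\Z(K)$. It is trivial because $K$ is perfect. Hence both homomorphisms are bijective, and the crossed module is isomorphic to $K\to\Aut(K)$.
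\end{proof}

\begin{Theorem}\label{thm:perf}
Every object of $\BExtf$ is isomorphic to $\cA(K)$ for a finite perfect group $K$.
\end{Theorem}

\begin{proof}
Let $Y$ be the corresponding $2$-type, and let $e\geq2$ kill $\pi_2Y$. Put $V=(\bZ/e)^4$, with basis $v_1,\dots,v_4$. For $j\neq1$ and $i\neq j$, let $E_{ij}$ be the elementary matrix which sends $v_j$ to $v_j+v_i$. Let $\Lambda$ be the group generated by these matrices. It fixes $v_1$. It is perfect, because $E_{ij}=[E_{ih},E_{hj}]$ for $h\notin\{1,i,j\}$. Moreover $H_0(\Lambda,V)=0$, because each $v_i$ has the form $E_{ij}v_j-v_j$.

Lemma \ref{lem:lower}, with $m=2$, gives a fibration $Z\to BP\to Y$ with $P$ finite, in which $\pi_1Z$ is an extension of $\Lambda$ by $V\otimes C$. Since $\Lambda$ is perfect and $H_0(\Lambda,V\otimes C)=0$, the group $\pi_1Z$ is perfect. So $\pi_1Z\to P$ defines a perfect crossed extension representing $Y$. Now apply Proposition \ref{prop:cover}.
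\end{proof}

\subsection{The category of fractions}

Let $\cL\colon\Perf\to\Perf[\Sigma^{-1}]$ be the localization functor. The functor $Q\cA$ inverts $\Sigma$, so it induces a functor
\[
\Phi\colon\Perf[\Sigma^{-1}]\longrightarrow\BExtf.
\]
We first show that $\Phi$ is full.

\begin{Lemma}\label{lem:span}
Let $K$ and $K'$ be finite perfect groups. Every morphism $\cA(K)\to\cA(K')$ in $\BExt$ equals $\Phi(\cL(t)\cL(s)^{-1})$ for a span $K\stackrel{s}{\leftarrow}K''\stackrel{t}{\rightarrow}K'$ in $\Perf$ with $s\in\Sigma$.
\end{Lemma}

\begin{proof}
Represent the morphism by a butterfly. By (B1), the vertex $\sS$ of its span is given by a crossed module $K\times K'\to E$ with $E$ finite, so $\sS$ is perfect. Both legs are onto, and the left one is a weak equivalence. Compose them with a cover $\cA(K'')\to\sS$.
\end{proof}

Faithfulness rests on the next lemma. The usual argument with a path object does not apply directly, because the diagonal into a path object is not onto.

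\begin{Lemma}\label{lem:homotopy}
If $q_1,q_2\colon K\to K'$ are morphisms of $\Perf$ with $Q\cA(q_1)=Q\cA(q_2)$, then $\cL(q_1)=\cL(q_2)$.
\end{Lemma}

\begin{proof}
The butterflies of $\cA(q_1)$ and $\cA(q_2)$ are isomorphic, so we may identify their spans with a single span $\cA(K)\stackrel{s}{\leftarrow}\sS\stackrel{t}{\rightarrow}\cA(K')$. Let $(s^0,t^0)$ be the span of the identity butterfly of $\cA(K')$, with vertex $\sI$. Both $\sS$ and $\sI$ are perfect. By (B2), there are onto morphisms $h^1,h^2\colon\sS\to\sI$ with
\[
s^0h^i=\cA(q_i)\,s,\qquad t^0h^i=t\qquad(i=1,2).
\]
Choose a cover $r\colon\cA(J)\to\sI$. Let $\sS^i\to\sS$ be its pullback along $h^i$, and put $\sS'=\sS^1\times_{\sS}\sS^2$. Then $\sS'\to\sS$ is a cover, so $\sS'$ is perfect. The two projections $\sS'\to\sS^i\to\cA(J)$ are onto. Choose a cover $\cA(K'')\to\sS'$. By composition we get a cover $c\colon\cA(K'')\to\sS$ and onto morphisms $g^i\colon\cA(K'')\to\cA(J)$ with $rg^i=h^ic$. Hence the equations
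\[
(s^0r)\,g^i=q_i\,(sc),\qquad(t^0r)\,g^i=tc\qquad(i=1,2)
\]
hold in $\Perf$, and $t^0r$ and $sc$ belong to $\Sigma$. The second equation gives $\cL(g^1)=\cL(g^2)$. The first one then gives $\cL(q_1)=\cL(q_2)$.
\end{proof}

\begin{Theorem}\label{thm:frac}
The functor $\Phi\colon\Perf[\Sigma^{-1}]\to\BExtf$ is an equivalence. Thus the category of finite categorical groups and isomorphism classes of monoidal functors is equivalent to the category of fractions of $\Perf$ with respect to $\Sigma$.
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:perf} and Lemma \ref{lem:span}, $\Phi$ is essentially surjective and full.

Let $s\in\Sigma$ and $t$ have the same codomain. By Lemma \ref{lem:span}, there are $s'\in\Sigma$ and $t'$ such that $\cL(s)^{-1}\cL(t)$ and $\cL(t')\cL(s')^{-1}$ have the same image under $\Phi$. Then $Q\cA(ts')=Q\cA(st')$, and Lemma \ref{lem:homotopy} gives
\begin{equation}\label{eq:ore}
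\cL(s)^{-1}\cL(t)=\cL(t')\cL(s')^{-1}.
\end{equation}
As $\Sigma$ is closed under composition, every morphism of $\Perf[\Sigma^{-1}]$ therefore has the form $\cL(t)\cL(s)^{-1}$.

Now let $u_i=\cL(t_i)\cL(s_i)^{-1}$, for $i=1,2$, be parallel morphisms with $\Phi(u_1)=\Phi(u_2)$. By \eqref{eq:ore}, write $\cL(s_2)^{-1}\cL(s_1)=\cL(t')\cL(s')^{-1}$. Then
\[
u_1\cL(s_1s')=\cL(t_1s'),\qquad u_2\cL(s_1s')=\cL(t_2t').
\]
These two morphisms have the same image under $\Phi$, so they are equal by Lemma \ref{lem:homotopy}. Since $\cL(s_1s')$ is invertible, $u_1=u_2$.
\end{proof}

\section{Applications - Part II}

We conclude with the obstruction problem for morphisms studied in \cite{CMMV}. Let $\sX$ and $\sX'$ have invariants $(G,A,\omega)$ and $(G',A',\omega')$, and let $(\varphi_0,\varphi)\colon(G,A)\to(G',A')$ be a morphism of modules. By \cite[Theorem 6.8]{CMMV}, it is induced by a morphism $\sX\to\sX'$ of $\BExt$ if and only if $\varphi_*\omega=\varphi_0^*\omega'$ in $H^3(G,A')$. In that case, such morphisms form a torsor under $H^2(G,A')$. Combining this with Theorems \ref{thm:perf} and \ref{thm:frac} and Lemma \ref{lem:span}, we can state the finite case entirely in terms of finite groups.

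\begin{Theorem}\label{thm:morph}
Let $K$ and $K'$ be finite perfect groups, and let
\[
(\varphi_0,\varphi)\colon(\Out(K),\Z(K))\longrightarrow(\Out(K'),\Z(K'))
\]
be a morphism of modules. Then
\begin{itemize}
\item[\emph{(i)}] $(\varphi_0,\varphi)$ is induced by a span $K\leftarrow K''\rightarrow K'$ in $\Perf$, with left leg in $\Sigma$, if and only if $\varphi_*\omega_K=\varphi_0^*\omega_{K'}$;
\item[\emph{(ii)}] in that case, the morphisms of $\Perf[\Sigma^{-1}]$ represented by such spans form a torsor under $H^2(\Out(K),\Z(K'))$.
\end{itemize}
Up to isomorphism, every obstruction problem between finite categorical groups is of this form.
\end{Theorem}

\end{document}
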